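\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{cite}
\usepackage[margin=2.7cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Painlev\'e Property of the Generalised Painlev\'e--Ince Hierarchy in Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the hierarchy
\begin{equation*}
(D+a_{n}x)\cdots (D+a_{2}x)(D+a_{1}x)\,x=0,\qquad D=d/dt,
\end{equation*}
whose second member is the generalised Painlev\'e--Ince equation $\ddot{x}+\alpha x\dot{x}+\beta x^{3}=0$. We find all members with the Painlev\'e property, for every order and all complex parameters. Up to rescaling there are $n+1$ linearisable equations of each order $n$ and exactly $22$ further equations, none of order greater than seven. The latter are solved through the first Painlev\'e equation, two of its fourth-order analogues and their autonomous limits. Within the hierarchy the resonance condition of the Painlev\'e test is sufficient as well as necessary. A nonlinear member of order at least three has two or three Lie point symmetries, and every exceptional equation has only two.
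\end{abstract}

\section{Introduction}

The Painlev\'e--Ince equation,
\begin{equation}
\ddot{x}+3x\dot{x}+x^{3}=0,
\end{equation}
has eight Lie point symmetries \cite{ML} and a rational general solution. It factorises as $(D+x)^{2}x=0$ and so belongs to the Riccati hierarchy $(D+x)^{n}x=0$, every member of which has the Painlev\'e property and admits the algebra $sl(2)$ \cite{ALM}. Paliathanasis and Leach \cite{PL} examined what survives for the generalised equation
\begin{equation}
\ddot{x}+\alpha x\dot{x}+\beta x^{3}=0.  \label{gpi}
\end{equation}
They found just two symmetries unless $\beta=\alpha^{2}/9$, calculated the resonances and inferred that, after the inversion $x=1/y$, the Painlev\'e test is passed only when $\beta=\alpha^{2}/9$.

Equation (\ref{gpi}) always factorises as $(D+a_{2}x)(D+a_{1}x)x=0$, with $\alpha=2a_{1}+a_{2}$ and $\beta=a_{1}a_{2}$. It is therefore the second member of the hierarchy
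\begin{equation}
F_{\mathbf a}:=(D+a_{n}x)\cdots(D+a_{1}x)\,x=0,\qquad \mathbf a=(a_{1},\dots,a_{n})\in\mathbb C^{n}.  \label{h}
\end{equation}
These are the homogeneous cases of the Loewy factorisable equations of Ng and Wu \cite{NW}, who described the meromorphic solutions for generic $\mathbf a$ and for most cases with $n=2$. The Painlev\'e property occurs only at special $\mathbf a$, which the generic result does not reach. For $n=2,3,4$ the equations (\ref{h}) fall within the classifications of Painlev\'e and Gambier \cite{Ince}, Chazy \cite{Chazy} and Cosgrove \cite{Cos1,Cos2}; see also \cite{MJ}. In arbitrary order Sobolevsky \cite{Sob} classified the equations of degree two, and Maharaj \cite{Mah} studied the resonances of a generalised Riccati sequence. The degree of (\ref{h}) is unbounded, and we know of no classification which covers it for $n\geq5$.

In this paper we solve the problem for all $n$. By the Painlev\'e property we mean that every solution returns to its initial germ after analytic continuation along a closed path. A rescaling of $x$ multiplies $\mathbf a$ by a nonzero constant.

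\begin{theorem}
For every $n\geq1$ and $\mathbf a\in\mathbb C^{n}$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every solution of (\ref{h}) is meromorphic in the whole plane.
\item[(ii)] Equation (\ref{h}) has the Painlev\'e property.
\item[(iii)] At every solution $x=c/t$, $c\neq0$, the $n$ resonances are distinct nonzero integers.
\item[(iv)] After a rescaling of $x$, the polynomial $F_{\mathbf a}$ equals $F_{\mathbf s}$, where $\mathbf s$ is either $(1,\dots,1,0,\dots,0)$, with either block allowed to be empty, or an initial segment of one of
\begin{equation}
\begin{array}{lll}
(1,0,-1,1,0), & (1,-2,0,2,0), & (-2,0,2,4,0),\\[1mm]
(-1,1,3,-2,0,2,0), & (1,-1,1,0,-1,1,0), & (-2,2,-2,0,2,4,0).
\end{array}  \label{six}
\end{equation}
\end{enumerate}
\end{theorem}

We claim no novelty for the individual equations of order at most four. The contribution is the completeness of the list in all orders, with a proof of the Painlev\'e property for each entry. We treat the point symmetries first and then prove the Theorem.

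\section{Symmetry Analysis}

Write $F=F_{\mathbf a}$ and give $x^{(j)}$ the weight $j+1$. Then $F$ is homogeneous of weight $n+1$, so that (\ref{h}) admits
\begin{equation}
\Gamma_{1}=\partial_{t}\quad\mbox{and}\quad\Gamma_{2}=t\partial_{t}-x\partial_{x}.
\end{equation}
Let $n\geq3$ and suppose that exactly $k\geq1$ of the $a_{j}$ are nonzero. Every monomial of $F$ other than $x^{(n)}$ involves at most $n-1$ differentiations in all. The monomial $x^{k}x^{(n-k)}$ occurs, its coefficient being a positive multiple of the product of the nonzero $a_{j}$.

The field $\Gamma=\xi(t,x)\partial_{t}+\eta(t,x)\partial_{x}$ is a symmetry when
\begin{equation}
\Gamma^{[n]}F=\bigl(\eta_{x}-n\xi_{t}-(n+1)\xi_{x}\dot{x}\bigr)F.
\end{equation}
The coefficient of $\ddot{x}x^{(n-1)}$ gives $\xi_{x}=0$. That of $\dot{x}x^{(n-1)}$ then gives $\eta_{xx}=0$, and that of $x^{k}x^{(n-k)}$ gives $k(\eta_{x}+\dot{\xi})=0$. Hence $\Gamma=\xi(t)\partial_{t}+(g(t)-\dot{\xi}x)\partial_{x}$.

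The symmetry algebra is finite-dimensional by Lie's theorem and is stable under commutation with $\Gamma_{1}$ and $\Gamma_{2}$, so $\xi$ and $g$ are polynomials. If $\xi=0$ and $g\neq0$, repeated commutation with $\Gamma_{1}$ produces the symmetry $\partial_{x}$, which the monomial $x^{k}x^{(n-k)}$ forbids. Thus $\Gamma$ is determined by $\xi$. The fields $\xi\partial_{t}$ form a finite-dimensional algebra containing $\partial_{t}$ and $t\partial_{t}$, whence $\deg\xi\leq2$. For $\xi=t^{2}$ the commutator with $\Gamma_{1}$ is $2\Gamma_{2}+\dot{g}\partial_{x}$, so $g$ is constant. Consequently there is at most one further symmetry,
\begin{equation}
\Gamma_{3}=t^{2}\partial_{t}+(\gamma-2tx)\partial_{x}.
\end{equation}
The Riccati hierarchy has it with $\gamma=n$ \cite{ALM}.

When $\Gamma_{3}$ is present, the group contains the map $x(t)\mapsto\gamma/t+t^{-2}x(-1/t)$. This carries the solution $0$ to $\gamma/t$, and the solutions $1,t,\dots,t^{n-1}$ of the linearised equation to $\pm t^{-2},\dots,\pm t^{-n-1}$. In particular $\gamma\neq0$, and in the language of the next section the resonances at $\gamma/t$ are $-1,\dots,-n$.

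\section{Singularity Analysis}

Clearly (i) implies (ii). We prove in turn that (ii) implies (iii), that (iii) implies (iv) and that (iv) implies (i). Throughout $[z]_{k}=z(z-1)\cdots(z-k+1)$.

\paragraph{Leading orders and resonances.}
For $F=F_{\mathbf a}$ of order $n$ we define polynomials $\phi$ and $Q$ by
\begin{equation}
F\bigl[c\,t^{-1}+\varepsilon t^{r-1}\bigr]=\phi(c)\,t^{-n-1}+\varepsilon\,Q(r,c)\,t^{r-n-1}+O(\varepsilon^{2}).
\end{equation}
Here $\phi(c)=c\prod_{j}(a_{j}c-j)$, and $Q$ is monic of degree $n$ in $r$. A nonzero root $c$ of $\phi$ is a \emph{balance}, and the roots of $Q(\cdot,c)$ are its \emph{resonances}. Translation in $t$ shows that $-1$ is one of them.

The necessity of (iii) is essentially classical \cite{CFP}, and we recall the argument. In the variables $X=(tx,t^{2}\dot{x},\dots,t^{n}x^{(n-1)})$ and $s=\log t$, equation (\ref{h}) is an autonomous system with flow $g_{s}$. Its equilibria correspond to the finitely many roots of $\phi$. Let $X_{0}$ correspond to a balance and let $J$ be the linear part there. If (ii) holds, $g_{2\pi i}$ is the identity near $X_{0}$. Then $e^{2\pi iJ}=I$, that is, the Euler equation with indicial polynomial $Q$ has single-valued solutions. Hence the resonances are distinct integers. Moreover the local coordinate
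\begin{equation*}
X\mapsto\frac{1}{2\pi}\int_{0}^{2\pi}e^{-i\theta J}\bigl(g_{i\theta}(X)-X_{0}\bigr)\,d\theta
\end{equation*}
linearises the system. A zero resonance would give a curve of equilibria, which is impossible. Thus (ii) implies (iii).

\paragraph{Raising the order.}
Now let $F$ have order $n-1$ and put $G=(D+bx)F$. Then, as in \cite{NW},
\begin{equation}
\phi_{G}=(bc-n)\phi,\qquad Q_{G}=(r-n+bc)Q+b\phi.  \label{rec}
\end{equation}
If $G$ satisfies (iii), then so does $F$, and the following two conditions hold.
\begin{enumerate}
\item[(I)] At each balance $c_{0}$ of $F$ the number $n-bc_{0}$ is a nonzero integer which is not already a resonance of $F$ at $c_{0}$.
\item[(II)] If $b\neq0$ and $c=n/b$, then
\begin{equation}
R(r)=rQ(r,c)+n\phi(c)/c  \label{R}
\end{equation}
has distinct nonzero integer roots. In particular $\phi(c)\neq0$ and $Q(\cdot,c)\in\mathbb Z[r]$.
\end{enumerate}
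We may therefore prove (iv) by induction on $n$, finding the possible $b$ for each $F$ already in the list. We use two elementary facts.
\begin{enumerate}
\item[(A)] The \emph{spread} $\sum r_{i}^{2}-\frac1k(\sum r_{i})^{2}$ of $k$ distinct integers is at least $k(k^{2}-1)/12$, with equality only if they are consecutive.
\item[(B)] A nonconstant polynomial $R$ with only integer roots cannot take the same nonzero value at three consecutive integers, since $\log|R|$ is strictly concave away from the roots.
\end{enumerate}
Power sums of resonances were also used in \cite{Sob}.

For $n=1$ there is nothing to prove. For $n=2$ the sequences $(a_{1},a_{2})$ and $(a_{2}/2,2a_{1})$ give the same polynomial, so a nonzero sequence may be taken to be $(1,b)$. Then $R=(r+1)(r+2c-2)$, and (I) and (II) leave $b=0,\pm1,-2,\pm4$. The sequence $(1,\pm4)$ gives the same polynomial as $(\pm2,2)$, a rescaling of $(1,\pm1)$. This proves (iv) for $n=2$.

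\paragraph{The linearisable members.}
Put $x=\dot{\psi}/\psi$. The sequence of $p-1$ ones followed by $m$ zeros gives
\begin{equation}
E_{p,m}=D^{m}\bigl(\psi^{(p)}/\psi\bigr),\qquad
\phi=[c]_{p}[-p]_{m},\qquad Q=[r-p]_{m}\frac{[c+r]_{p}-[c]_{p}}{r}.  \label{E}
\end{equation}
The equation $E_{p,m}=0$ says that $\psi^{(p)}/\psi$ is a polynomial of degree less than $m$. Hence $\psi$ is entire and (i) holds. The step $b=0$ leads from $E_{p,m}$ to $E_{p,m+1}$. The next lemma deals with the other steps.

\begin{lemma}
Let $n=p+m\geq3$ and $b\neq0$. If $(D+bx)E_{p,m}$ satisfies (iii), then either $m=0$ and $b=1$, or $p=2$ and $m\in\{1,2\}$.
\end{lemma}

\begin{proof}
We have $R=[r-p]_{m}f(r)+\Pi$, where $f=[c+r]_{p}-[c]_{p}$ and $\Pi=R(0)\neq0$. If $p=1$, then $R(0)=R(1)=R(2)$. If $p=2$ and $m\geq3$, then $R(2)=R(3)=R(4)=\Pi$. Both contradict (B).

Let $p\geq3$. As $1$ is a balance, (I) makes $b$ an integer. Write $c=h/k$ in lowest terms. By (II) we have $f\in\mathbb Z[r]$, and so $f(r+1)-f(r)=p[c+r]_{p-1}$ lies in $\mathbb Z[r]$. Gauss's lemma gives $k^{p-1}\mid p$, whence $k=1$. Thus $b$ divides $n$.

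The polynomial $R$ differs from $[r-p]_{m}[c+r]_{p}$ by terms of degree at most $n-3$. Its roots therefore have the same sum and spread as the list
\begin{equation*}
T=(p,\dots,n-1;\ -c,\dots,p-1-c),
\end{equation*}
whose spread is
\begin{equation*}
\frac{n(n^{2}-1)}{12}+\frac{pm}{n}\,c(c+n).
\end{equation*}
If $m=0$, then by (A) the roots are $-c,\dots,n-1-c$. They include $-1$ and omit $0$, so $c=n$ and $b=1$.

If $m\geq1$ and $b<0$, then $-n\leq c<0$. By (A) we must have $c=-n$, and the roots are the entries of $T$. This contradicts $R(p)=\Pi\neq0$.

Finally let $m\geq1$ and $1\leq b\leq n$. The resonances of $E_{p,m}$ at the balance $1$ are $-1$ and all of $1,\dots,n-1$ except $p-1$. Hence (I) forces $b=m+1$. The integer $c=(p+m)/(m+1)$ then lies between $1$ and $p-1$, so that $\phi(c)=0$, contrary to (II).
\end{proof}

\paragraph{The exceptional members.}
Put $u=\dot{x}+x^{2}$, so that $E_{2,m}=D^{m}u$, and let
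\begin{equation}
\begin{aligned}
\mathcal S_{23}[w]&=\ddot{w}-3w^{2},\\
\mathcal S_{25}[w]&=w^{(4)}-10w\ddot{w}-5\dot{w}^{2}+10w^{3},\\
\mathcal S_{34}[w]&=w^{(4)}-3w\ddot{w}-\tfrac32\dot{w}^{2}+\tfrac23w^{3}.
\end{aligned}
\end{equation}
In the following names the subscript is the order in $x$:
\begin{equation*}
\begin{array}{lll}
A_{2}=(D-x)u, & B_{2}=\ddot{x}-2x^{3}, & C_{3}=(D-x)\dot{u},\\[1mm]
K_{3}^{\kappa}=\ddot{u}-\frac{\kappa}{2}u^{2}=\frac{6}{\kappa}\mathcal S_{23}[\kappa u/6], & M_{4}=(D-2x)K_{3}^{6}, & H_{5}=(D-x)DK_{3}^{2},\\[1mm]
M_{6}=D\mathcal S_{25}[u], & H_{6}^{\kappa}=\kappa^{-1}D\mathcal S_{34}[\kappa u]. &
\end{array}
\end{equation*}
Furthermore $B_{3}$, $K_{4}^{\kappa}$, $K_{5}^{\kappa}$, $M_{5}$, $M_{7}$ and $H_{7}^{\kappa}$ are the derivatives of $B_{2}$, $K_{3}^{\kappa}$, $K_{4}^{\kappa}$, $M_{4}$, $M_{6}$ and $H_{6}^{\kappa}$. Up to rescaling, the initial segments of (\ref{six}) of length at least two give
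\begin{equation}
\begin{array}{ll}
(1,0,-1,1,0): & \dot{u},\ C_{3},\ K_{4}^{1},\ K_{5}^{1};\\
(1,-2,0,2,0): & B_{2},\ B_{3},\ K_{4}^{6},\ K_{5}^{6};\\
(-2,0,2,4,0): & \dot{u},\ C_{3},\ K_{4}^{16},\ K_{5}^{16};\\
(-1,1,3,-2,0,2,0): & A_{2},\ K_{3}^{6},\ M_{4},\ M_{5},\ M_{6},\ M_{7};\\
(1,-1,1,0,-1,1,0): & A_{2},\ K_{3}^{2},\ K_{4}^{2},\ H_{5},\ H_{6}^{1},\ H_{7}^{1};\\
(-2,2,-2,0,2,4,0): & A_{2},\ K_{3}^{2},\ K_{4}^{2},\ H_{5},\ H_{6}^{8},\ H_{7}^{8}.
\end{array}  \label{list}
\end{equation}
The last entry of each row needs no rescaling. Most of these identifications follow from
\begin{equation*}
(D+x)(D-x)=D^{2}-u,\qquad (D+2x)D(D-2x)=D^{3}-4uD-2\dot{u}.
\end{equation*}
The remaining three are $F_{(-1,1,3)}=K_{3}^{6}$, $(D+4x)F_{(-2,0,2)}=K_{4}^{16}$ and $(D+4x)F_{(-2,2,-2,0,2)}=H_{6}^{8}$. They are verified by expansion from the formulae, with $x_{j}=x^{(j)}$,
\begin{align*}
F_{(-1,1,3)}&=x_{3}+2xx_{2}-x_{1}^{2}-6x^{2}x_{1}-3x^{4},\\
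F_{(-2,0,2)}&=x_{3}-2xx_{2}-4x_{1}^{2}-8x^{2}x_{1},\\
F_{(-2,2,-2,0,2)}&=x_{5}-2xx_{4}-12x_{1}x_{3}-8x_{2}^{2}-16x^{2}x_{3}-64xx_{1}x_{2}\\
&\qquad-16x_{1}^{3}+16x^{3}x_{2}+64x^{2}x_{1}^{2}+64x^{4}x_{1}.
\end{align*}

It remains to carry out the inductive step for $\dot{u}$, $\ddot{u}$ and the $22$ exceptional polynomials in (\ref{list}). Tables 1 and 2 give the data, with $U=c(c-1)$ and $\rho=r-1+2c$. By (\ref{rec}), a differentiation which raises the order to $n$ multiplies $\phi$ by $-n$ and $Q$ by $r-n$, and so adjoins the resonance $n$ at every balance.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
$F$ & $\phi$ & $Q$\\ \hline
$\dot{u}$ & $-2U$ & $(r-2)\rho$\\
$A_{2}$ & $-(c+2)U$ & $(r-2-c)\rho-U$\\
$B_{2}$ & $-2c(c^{2}-1)$ & $(r-1)(r-2)-6c^{2}$\\
$C_{3}$ & $2(c+3)U$ & $(r-3-c)(r-2)\rho+2U$\\
$K_{3}^{\kappa}$ & $\frac12U(12-\kappa U)$ & $\rho\,\{[r-2]_{2}-\kappa U\}$\\
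$M_{4}$ & $6c(c^{2}-1)(c^{2}-4)$ & $[r-1]_{4}-10c^{2}(r^{2}-5r+9)+30c^{4}$\\
$H_{5}$ & $-4(c+5)U(U-6)$ & $(r-5-c)(r-4)\rho\,\{[r-2]_{2}-2U\}-4U(U-6)$\\
$M_{6}$ & $-60U(U-2)(U-6)$ & $(r-6)\rho\,\{[r-2]_{4}-10U(r^{2}-7r+16)+30U^{2}\}$\\
$H_{6}^{\kappa}$ & $-4U(\kappa U-6)(\kappa U-30)$ & $(r-6)\rho\,\{[r-2]_{4}-3\kappa U(r^{2}-7r+16)+2\kappa^{2}U^{2}\}$\\ \hline
\end{tabular}
\caption{The polynomials $\phi$ and $Q$.}
\end{table}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\hline
$F$ & balance: $\{$resonances other than $-1\}$\\ \hline
$\dot{u}$ & $1:\{2\}$\\
$A_{2}$ & $1:\{3\}$,\quad $-2:\{6\}$\\
$B_{2}$ & $\pm1:\{4\}$\\
$C_{3}$ & $1:\{2,4\}$,\quad $-3:\{4,6\}$\\
$K_{3}^{\kappa}$ & $1:\{2,3\}$,\quad $-\nu:\{6,2\nu+1\}$,\quad $\nu+1:\{6,-2\nu-1\}$\\
$M_{4}$ & $\pm1:\{2,3,6\}$,\quad $\pm2:\{-3,6,8\}$\\
$H_{5}$ & $1:\{2,3,4,6\}$,\quad $-2:\{3,4,5,6\}$,\quad $3:\{-5,4,6,8\}$,\quad $-5:\{-5,6,8,12\}$\\
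$M_{6}$ & $1:\{2,3,4,5,6\}$,\quad $-1:\{2,3,5,6,8\}$,\quad $2:\{-3,2,5,6,8\}$,\\
 & $-2:\{-3,5,6,8,10\}$,\quad $3:\{-5,-3,6,8,10\}$\\
$H_{6}^{1}$ & $1:\{2,3,4,5,6\}$,\quad $-2:\{3,4,5,6,8\}$,\quad $3:\{-5,3,4,6,8\}$,\\
 & $-5:\{-5,6,8,11,12\}$,\quad $6:\{-11,-5,6,8,12\}$\\
$H_{6}^{8}$ & $1:\{2,3,4,5,6\}$,\quad $-\frac12:\{2,3,4,6,8\}$,\quad $\frac32:\{-2,3,4,6,8\}$,\\
 & $-\frac32:\{-5,4,6,8,12\}$,\quad $\frac52:\{-5,-4,6,8,12\}$\\ \hline
\end{tabular}
\caption{Balances and resonances. For $\kappa=1,2,6,16$ we have $\nu=3,2,1,\frac12$ respectively.}
\end{table}

Every $F$ in question has the balance $1$, so $b$ is an integer. Suppose $b\neq0$. By (II) and Gauss's lemma, every monic factor of $Q$ over $\mathbb Q$ has integer coefficients at $c=n/b$. The second coefficient of $Q$ gives $c\in\mathbb Z$ for $A_{2}$, $C_{3}$ and $H_{5}$. For $B_{2},B_{3}$ and $M_{4},M_{5}$ the same conclusion follows from $6c^{2}\in\mathbb Z$ and $10c^{2}\in\mathbb Z$ respectively. In all other cases the factor $\rho$ gives $2c\in\mathbb Z$. The factor in braces then excludes half-integers, unless $\kappa=8$ or $16$. Thus $b$ divides $n$, except that for $\dot{u}$, $\ddot{u}$ and $\kappa=8,16$ we know only that it divides $2n$.

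We test these divisors, and $b=0$, against (I) by means of Table 2. Table 3 lists every value which survives. Each survivor either gives a polynomial in (\ref{E}) or (\ref{list}), up to rescaling, or violates (II) for one of two reasons.
\begin{itemize}
\item The entry $[k,k+1]$ means that $R(k)R(k+1)<0$, so that $R$ has a root which is not an integer.
\item The entry $(\sigma_{1},\sigma_{2})$ gives the sum and the sum of squares of the $n-1$ roots of $R$ other than $-1$, read off from the three leading coefficients. In each case $\sigma_{2}-\sigma_{1}^{2}/(n-1)<n(n-1)(n-2)/12$, contrary to (A).
\end{itemize}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cllll}
\hline
$n$ & $F$ & $b=0$ & accepted $c=n/b$ & rejected $c=n/b$\\ \hline
3 & $\dot{u}$ & $\ddot{u}$ & $-3\to C_{3}$ & $\frac32\ [2,3]$;\ \ $\frac12\ (3,3)$;\ \ $-\frac12\ (5,7)$;\\
 & & & & $-1\ (6,12)$;\ \ $-\frac32\ (7,19)$\\
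 & $A_{2}$ & -- & $3\to K_{3}^{2}$,\ \ $-1\to K_{3}^{6}$ & $-3\ [8,9]$\\
 & $B_{2}$ & $B_{3}$ & -- & --\\ \hline
4 & $\ddot{u}$ & $\dddot{u}$ & -- & $\frac12\ (6,12)$;\ \ $-\frac12\ (8,16)$;\ \ $-1\ (9,21)$;\\
 & & & & $-2\ (11,37)$;\ \ $-4\ [9,10]$\\
 & $B_{3}$ & -- & $\pm2\to K_{4}^{6}$ & --\\
 & $C_{3}$ & -- & $4\to K_{4}^{1}$,\ \ $-2\to K_{4}^{16}$ & $-1\ (8,16)$;\ \ $-4\ [8,9]$\\
 & $K_{3}^{2}$ & $K_{4}^{2}$ & -- & $-1\ [5,6]$;\ \ $-4\ [-4,-3]$\\
 & $K_{3}^{6}$ & $K_{4}^{6}$ & $-2\to M_{4}$ & --\\ \hline
5 & $K_{4}^{1}$ & $K_{5}^{1}$ & -- & $-1\ (13,41)$;\ \ $-5\ [11,12]$\\
 & $K_{4}^{2}$ & -- & $-5\to H_{5}$ & $-1\ (13,45)$\\
 & $K_{4}^{6}$ & $K_{5}^{6}$ & -- & --\\
 & $K_{4}^{16}$ & $K_{5}^{16}$ & -- & $\frac12\ (10,20)$\\
 & $M_{4}$ & $M_{5}$ & -- & --\\ \hline
6 & $K_{5}^{1}$ & -- & -- & $-1\ (18,66)$;\ \ $-2\ [6,7]$;\ \ $-6\ [12,13]$\\
 & $K_{5}^{6}$ & -- & -- & --\\
 & $K_{5}^{16}$ & -- & -- & $\frac12\ (15,45)$;\ \ $-1\ [-3,-2]$\\
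 & $M_{5}$ & -- & $\pm3\to M_{6}$ & --\\
 & $H_{5}$ & -- & $6\to H_{6}^{1}$,\ \ $-3\to H_{6}^{8}$ & $-1\ (17,61)$\\ \hline
7 & $M_{6}$ & $M_{7}$ & -- & --\\
 & $H_{6}^{1}$ & $H_{7}^{1}$ & -- & $-1\ (24,110)$\\
 & $H_{6}^{8}$ & $H_{7}^{8}$ & -- & $\frac12\ (21,77)$\\ \hline
8 & $M_{7}$ & -- & -- & --\\
 & $H_{7}^{1}$ & -- & -- & $-1\ (31,159)$\\
 & $H_{7}^{8}$ & -- & -- & $\frac12\ (28,126)$\\ \hline
\end{tabular}
\caption{The step from $F$ to $(D+bx)F$. Values which fail (I) or the divisibility condition are not listed.}
\end{table}

As an illustration take $F=H_{5}$, for which $b=0$ or $b\mid6$. At the balance $1$ the new resonance $6-b$ excludes $b=0,2,3,6$. At the balance $-2$ the new resonance $6+2b$ excludes $b=-1,-3$. The values $b=1$ and $b=-2$ give $H_{6}^{1}$ and a rescaling of $H_{6}^{8}$. For $b=-6$ we have
\begin{equation*}
R=r(r-3)(r-4)^{2}(r^{2}-5r+2)+32r-768,
\end{equation*}
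so that $(\sigma_{1},\sigma_{2})=(17,61)$, and $61-17^{2}/5<10$.

No exceptional polynomial extends to order eight. With Lemma 1 this completes the proof that (iii) implies (iv).

\paragraph{Meromorphy of the solutions.}
A solution of the equation of an initial segment also solves the equation of the whole sequence. It therefore suffices to prove (i) for the last entries of the six rows of (\ref{list}). Each of them has the form
\begin{equation}
\dot{x}+x^{2}=u,\qquad \mathcal S_{pq}[w]=\lambda t+\mu,  \label{sys}
\end{equation}
where $w$ is a constant multiple of $u$ and $\lambda,\mu$ are constants of integration. For $\lambda\neq0$ the second equation is the first Painlev\'e equation or a case of Cosgrove's F-V or F-VI \cite{Cos1}. Riccati equations driven by the first of these go back to Chazy \cite{Chazy}; see also \cite{LGR}.

The equations for $w$ are string equations, $[P,L]=\mbox{const}$ \cite{Moore}. For $L=D^{2}-w$ and $P=(L^{q/2})_{+}$ one has the Korteweg--de Vries identities $[P,L]=-\frac14D\mathcal S_{23}[w]$ when $q=3$ and $[P,L]=-\frac1{16}D\mathcal S_{25}[w]$ when $q=5$. Direct calculation gives $[P,L]=\frac1{36}D\mathcal S_{34}[w]$ for
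\begin{equation*}
L=D^{3}-\tfrac12wD-\tfrac14\dot{w},\qquad
P=D^{4}-\tfrac23wD^{2}-\tfrac23\dot{w}D-\tfrac5{18}\ddot{w}+\tfrac1{18}w^{2}.
\end{equation*}
The meromorphy of $w$ is known for $p=2$ \cite{DSS} and for $\lambda=0$ \cite{SW}. We give one proof for all cases. The idea of obtaining an entire tau function from a Gevrey estimate is due to Domrin \cite{Dom}.

\begin{lemma}
Let $p,q\geq2$ be coprime. Suppose that $L=D^{p}+\ell(t)D^{p-2}+\cdots$ and $P=D^{q}+\cdots$ have coefficients holomorphic near $t=0$ and that $[P,L]=\hbar$ is constant. Then $\ell=pD^{2}\log\tau$ for an entire function $\tau$.
\end{lemma}

\begin{proof}
Write $L=\Phi D^{p}\Phi^{-1}$ with $\Phi=1+\sum_{k\geq1}\omega_{k}(t)D^{-k}$, and put $\Psi=\Phi e^{tz}$. The operator $\Phi^{-1}P\Phi+\frac{\hbar}{p}tD^{1-p}$ commutes with $D^{p}$ and so has constant coefficients. Hence
\begin{equation}
L\Psi=z^{p}\Psi,\qquad P\Psi=\Bigl(f(z)-\frac{\hbar}{p}z^{1-p}\partial_{z}\Bigr)\Psi,  \label{lax}
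\end{equation}
where $f=z^{q}+\cdots$ is a formal Laurent series in $1/z$. We are free to multiply $\Psi$ by a series $1+O(1/z)$ with constant coefficients. For $\hbar\neq0$ we use this freedom to make $f$ a Laurent polynomial, and for $\hbar=0$ to make $\Psi(0,z)=1$.

For $0\leq j<p$ put
\begin{equation*}
y_{j}(z)=z^{-j}D^{j}\Psi\big|_{t=0}=\sum_{k\geq0}y_{j,k}z^{-k},\qquad y_{j,0}=1.
\end{equation*}
Expand $D^{j}P$ in the monic operators $D^{i}L^{k}$, $0\leq i<p$. Then (\ref{lax}) gives, for the vector $y=(y_{j})$,
\begin{equation}
\frac{\hbar}{p}z^{1-p}\Bigl(\frac{dy}{dz}+\frac1z\,\mathrm{diag}(0,\dots,p-1)\,y\Bigr)=\bigl(f(z)-z^{q}V(z)\bigr)y.  \label{ode}
\end{equation}
Here $V$ is a polynomial in $1/z$, and $V(\infty)$ is the cyclic shift by $q$ places, whose eigenvalues are the $p$ distinct $p$th roots of unity.

If $\hbar=0$, then $y$ is a normalised eigenvector of $V(z)$ for an eigenvalue which is simple at infinity, and so it converges. If $\hbar\neq0$, then (\ref{ode}) has Poincar\'e rank $s=p+q$ at infinity and its leading matrix has distinct eigenvalues. Formal power series solutions of such a system are of Gevrey order $1/s$ \cite[Ch.~3]{Bal}. In both cases there is a constant $C$ with
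\begin{equation}
|y_{j,k}|\leq C^{k}\,(k!)^{1/s}.  \label{gev}
\end{equation}

The span of the series $D^{i}\Psi|_{t=0}$, $i\geq0$, is the point of the Sato Grassmannian whose Baker function is $\Psi$. It has the basis $z^{i}y_{i}(z)$, $i\geq0$, where the index of $y$ is read modulo $p$. Sato's formula \cite{Sato} (see also \cite[\S8]{SW}), restricted to the first time variable, states that $\ell=pD^{2}\log\tau$ as formal power series, where
\begin{equation*}
\tau(t)=\sum_{N\geq0}\frac{(-t)^{N}}{N!}\sum_{\sigma\vdash N}d_{\sigma}\pi_{\sigma},\qquad
\pi_{\sigma}=\det\bigl(y_{i-1,\,\sigma_{j}-j+i}\bigr)_{i,j=1}^{N}.
\end{equation*}
The inner sum is over the partitions $\sigma$ of $N$, padded with zeros, $d_{\sigma}$ is the number of standard tableaux of shape $\sigma$, and $y_{j,k}=0$ for $k<0$.

A nonzero term of $\pi_{\sigma}$ is $\pm\prod_{i}y_{i-1,k_{i}}$ with $k_{i}\geq0$ and $\sum k_{i}=N$. Different permutations give different $(k_{i})$, so there are at most $4^{N}$ such terms. By (\ref{gev}) we obtain $|\pi_{\sigma}|\leq(4C)^{N}(N!)^{1/s}$. There are at most $2^{N}$ partitions, and $d_{\sigma}\leq\sqrt{N!}$. The coefficient of $t^{N}$ in $\tau$ is therefore at most $(8C)^{N}(N!)^{1/s-1/2}$ in modulus. Since $s\geq5$, the series is entire.
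\end{proof}

Thus $u$ in (\ref{sys}) is meromorphic in $\mathbb C$ and all its poles are double. The function $x=\dot{\psi}/\psi$ is obtained from $\ddot{\psi}=u\psi$, and we must show that it does not branch at these poles.

Let $u=\sum_{j\geq0}u_{j}(t-t_{0})^{j-2}$ at a pole and substitute into $D^{2}\mathcal S_{pq}[w]=0$. The leading coefficient $u_{0}=\nu(\nu+1)$ is a nonzero root of $\phi$ regarded as a polynomial in $U$. For $j>0$ the product of $u_{j}$ with the value of $Q/\rho$ at $r=j$ is a linear combination of products of earlier coefficients whose indices sum to $j$. By induction $u_{j}=0$ unless $j$ belongs to the additive monoid $\Sigma$ generated by the positive roots of $Q/\rho$. From Table 1 the possibilities are
\begin{equation*}
\begin{array}{llll}
\mbox{equation} & u_{0} & \mbox{generators of }\Sigma & 2\nu+1\\ \hline
K_{5}^{1},\ K_{5}^{6},\ K_{5}^{16} & 12/\kappa & 4,5,6 & 7,\ 3,\ 2\\
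M_{7} & 2 & 2,5,6,7,8 & 3\\
M_{7} & 6 & 6,7,8,10 & 5\\
H_{7}^{1},\ H_{7}^{8} & 6/\kappa & 3,4,6,7,8 & 5,\ 2\\
H_{7}^{1},\ H_{7}^{8} & 30/\kappa & 6,7,8,12 & 11,\ 4
\end{array}
\end{equation*}
In every case the difference $2\nu+1$ of the exponents $-\nu$ and $\nu+1$ is a positive integer outside $\Sigma$.

The Frobenius series $\psi=\sum_{j\geq0}\psi_{j}(t-t_{0})^{j-\nu}$ obeys
\begin{equation*}
j(j-2\nu-1)\psi_{j}=\sum_{i=1}^{j}u_{i}\psi_{j-i}.
\end{equation*}
By induction $\psi_{j}=0$ for all $j<2\nu+1$ outside $\Sigma$. The right side then vanishes at $j=2\nu+1$, and no logarithm enters. Every solution $\psi$ is therefore $(t-t_{0})^{-\nu}$ times a holomorphic function, and $x$ is meromorphic at $t_{0}$. Hence $x$ continues meromorphically along every path, and by the monodromy theorem it is meromorphic in $\mathbb C$. This proves that (iv) implies (i) and completes the proof of the Theorem.

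\section{Conclusion}

Up to rescaling, the members of (\ref{h}) with the Painlev\'e property are the $n+1$ linearisable equations (\ref{E}) of each order $n$ and $2,4,5,5,3,3$ exceptional equations of orders $2,3,4,5,6,7$ respectively. They are pairwise inequivalent under rescaling. Indeed the linearisable equations of a given order have different numbers of balances, all positive, whereas the exceptional ones have balances of both signs and are distinguished by their resonances. From order eight onwards only the members of the Riccati hierarchy, their derivatives and $x^{(n)}=0$ remain. No compatibility condition has to be tested: the resonances alone decide.

For (\ref{gpi}) the Theorem returns the classical cases \cite{Ince}
\begin{equation*}
\beta=\alpha^{2}/9,\qquad \beta=0,\qquad \alpha=0,\qquad \beta=-\alpha^{2}.
\end{equation*}
The inversion $x=1/y$ preserves single-valuedness, so the equation for $y$ has the Painlev\'e property in exactly these cases. The condition $\alpha^{2}=9\beta$ of \cite{PL} is thus sufficient for the property, but not necessary. The pole of $y$ examined there is an ordinary zero of $x$ and imposes no condition.

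The point symmetries do not single out the integrable members. We saw in Section 2 that $\Gamma_{3}$ requires a balance whose resonances are all negative. By Table 2 and (\ref{E}) there is no such balance for an exceptional equation, nor for $E_{p,m}$ with $m\geq1$. For $n\geq3$, therefore, every nonlinear member with the Painlev\'e property has only $\Gamma_{1}$ and $\Gamma_{2}$, apart from the Riccati hierarchy itself. The same holds for the two exceptional equations of order two, by \cite{PL}.

We have treated only the homogeneous hierarchy. The terms of lower weight which may be added to the equations in the list without loss of the Painlev\'e property are not classified here.

\end{document}
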